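# Removing the wall: a short proof that the top Dyson Ferrari–Spohn line converges to the Airy₂ process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Shlosman proved that the top line of $M$ non-intersecting Ferrari–Spohn diffusions converges to the Airy₂ process. We give a short proof that needs no asymptotic analysis of eigenfunctions. Seen from the top line, the hard wall recedes to $-\infty$, so the one-particle heat kernel increases to an explicit Gaussian kernel. This single monotone limit gives both the convergence of the correlation kernel and an integrable bound on it.

## 1. Introduction

### The theorem

Let $-\omega_1>-\omega_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$. Let $\varphi_k$ be the function $\mathrm{Ai}(x-\omega_k)$ on $(0,\infty)$, normalized in $L^2$ and extended by zero to $\mathbb R$. The $\varphi_k$ form an orthonormal basis of Dirichlet eigenfunctions of $-\frac{d^2}{dx^2}+x$ on $(0,\infty)$, with eigenvalues $\omega_k$. Put

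$$\Omega(\mathbf x)=\det[\varphi_k(x_l)]_{k,l=1}^M,\qquad h_t(x,y)=\sum_{k\ge1}e^{-t\omega_k}\varphi_k(x)\varphi_k(y).$$

The *Dyson Ferrari–Spohn diffusion* $\mathcal X=(\mathcal X_1,\dots,\mathcal X_M)$ is the stationary diffusion on $\{0<x_1<\dots<x_M\}$ with generator $\frac12\Delta+\nabla\log|\Omega|\cdot\nabla$. It was constructed by Ioffe, Velenik and Wachtel [IVW, Section 2]. Its stationary density is $\Omega^2$, and its transition density over time $2t$ is

$$e^{t(\omega_1+\dots+\omega_M)}\,\frac{\Omega(\mathbf y)}{\Omega(\mathbf x)}\,\det[h_t(x_k,y_l)]_{k,l=1}^M. \tag{1}$$

Fix real numbers $\tau_1<\dots<\tau_m$ and $S_1,\dots,S_m$. Let $E=\{(i,x):1\le i\le m,\ x>S_i\}$, with the product of counting measure and Lebesgue measure. The Fredholm determinant of a kernel $K$ on $E$ is

$$\det(I-K)_E=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{E^n}\det[K(z_r;z_s)]_{r,s=1}^n\,dz_1\cdots dz_n. \tag{2}$$

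The *Airy₂ process* [PS, J] is defined by $\mathbb P(\mathcal A_2(\tau_i)\le S_i\text{ for all }i)=\det(I-K_{\rm Ai})_E$, where

$$K_{\rm Ai}(i,x;j,y)=\int_{\mathbb R}f_{ij}(\lambda)\,\mathrm{Ai}(x+\lambda)\,\mathrm{Ai}(y+\lambda)\,d\lambda,\qquad f_{ij}(\lambda)=e^{(\tau_j-\tau_i)\lambda}\big(\mathbf 1_{\lambda\ge0}-\mathbf 1_{i<j}\big).$$

This is the usual extended Airy kernel, with its two cases written as one formula.

**Theorem** (Ferrari–Shlosman [FS, Theorem 1.1]). *Let $a_M=(3\pi M/2)^{2/3}$. For every $m\ge1$, all $\tau_1<\dots<\tau_m$ and all $S_1,\dots,S_m$,*

$$\lim_{M\to\infty}\mathbb P\big(\mathcal X_M(2\tau_i)\le a_M+S_i\text{ for all }i\big)=\mathbb P\big(\mathcal A_2(\tau_i)\le S_i\text{ for all }i\big).$$

### Previous work

The simplest earlier proof that I know is the original one [FS, Section 3]. It writes the probability as a Fredholm determinant by the Eynard–Mehta theorem, and treats the kernel as a Riemann sum for $K_{\rm Ai}$. Passing to the limit then takes:

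- asymptotics of $\omega_k$ and $\mathrm{Ai}'(-\omega_k)$, with error terms, for $k$ near $M$;
- two global bounds on $\mathrm{Ai}$, and the monotonicity of $|\mathrm{Ai}'(-\omega_k)|$;
- six estimates covering four ranges of $k$, with separate arguments for the two time orderings;
- a further standard argument for the Fredholm series, since the bound obtained for $\tau_i<\tau_j$ does not decay in space.

Dimitrov and Serio [DS] strengthened the conclusion to locally uniform convergence to the Airy line ensemble. They use the kernel estimates of [FS] as input. For related fixed-time limits with general potentials, see Bornemann [B] and Deleporte–Lambert [DL], who use spectral theory and semiclassical analysis respectively.

### What is new

The contribution is a simpler proof of the same theorem. We start from the same Eynard–Mehta formula, but replace all four items above by one application of monotone convergence to a Brownian bridge, formula (6) below.

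The *inequality* in (6) dominates the kernel, by Cauchy–Schwarz. The *limit* in (6) gives convergence of the kernel, by the continuity theorem for moment generating functions. There are no error terms to track, and the two time orderings are treated together. The only fact needed about the location of the Airy zeros is $\omega_M<a_M<\omega_{M+1}$. No result of [FS], [DS], [B] or [DL] is used.

Reading spectral information from a Brownian motion that does not feel a distant boundary is an idea of Kac [K]. Dean, Le Doussal, Majumdar and Schehr [DLMS] derived edge kernels of trapped fermions, at a physical level of rigor, by Laplace inversion of a short-time expansion of the heat kernel. Our argument is in the same spirit, with monotonicity in place of the expansion and positivity in place of the inversion.

## 2. Classical tools

We use three general theorems and two facts about the Airy function. Write $g_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$. Let $\mathbb E^t_{x,y}$ denote expectation for a Brownian bridge $B$ from $x$ to $y$ on $[0,t]$, with variance $2$ per unit time.

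**(A) The Feynman–Kac formula** (see [S], and [IVW, Section 2.1] for the half-line). Let $D$ be $\mathbb R$ or an open half-line. Let $V$ be continuous on $\overline D$ and tend to $+\infty$ at infinity. Let $(\psi_k)$ be a real orthonormal basis of $L^2(D)$ of Dirichlet eigenfunctions, $\psi_k''-V\psi_k=\lambda_k\psi_k$, extended by zero. Then for all $t>0$ and $x,y\in\mathbb R$,

$$\sum_k e^{t\lambda_k}\psi_k(x)\psi_k(y)=g_t(x-y)\,\mathbb E^t_{x,y}\Big[e^{-\int_0^tV(B_s)\,ds};\ B\text{ stays in }D\Big].$$

**(B) The Eynard–Mehta theorem** ([EM]; in this form, [J, Proposition 2.1]). Let $\mathbf x^1,\dots,\mathbf x^m$ be random $M$-point configurations in $\mathbb R$ with joint density proportional to

$$\det[u^1_k(x^1_l)]\ \prod_{i=1}^{m-1}\det[T_{i,i+1}(x^i_k,x^{i+1}_l)]\ \det[v^m_k(x^m_l)].$$

Assume that $u^1_k$, $v^m_k$ and $\sup_y|T_{i,i+1}(\cdot,y)|$ are bounded and integrable. For $i<j$ define, by composition of kernels,

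$$T_{ij}=T_{i,i+1}\cdots T_{j-1,j},\qquad u^j_k=u^1_kT_{1j},\qquad v^i_k=T_{im}v^m_k.$$

If $\int u^m_kv^m_l=\delta_{kl}$, then the probability that no point $(i,x^i_l)$ lies in $E$ is $\det(I-K)_E$, where

$$K(i,x;j,y)=\sum_{k=1}^Mv^i_k(x)u^j_k(y)-\mathbf 1_{i<j}\,T_{ij}(x,y).$$

**(C) The continuity theorem** [C]. Let $\mu_M$ and $\mu$ be finite positive measures on $\mathbb R$. Suppose that $\int e^{s\lambda}d\mu_M\to\int e^{s\lambda}d\mu<\infty$ for all $s$ in a neighborhood of $0$. Then $\int F\,d\mu_M\to\int F\,d\mu$ for every bounded measurable $F$ that is continuous $\mu$-almost everywhere.

This is usually stated for probability measures. Taking $s=0$ shows that the masses converge, so one can normalize if $\mu\ne0$, and the case $\mu=0$ is trivial.

**(D) The Airy zeros** [DLMF, §9.9(iv)]. As $k\to\infty$, we have $\frac2{3\pi}\omega_k^{3/2}=k-\frac14+o(1)$. Since $\frac2{3\pi}a_M^{3/2}=M$, this gives

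$$\omega_M<a_M<\omega_{M+1}\qquad\text{for all large }M. \tag{3}$$

**(E) A Gaussian integral** ([O]; see also [J, Section 2.2]). For $t>0$,

$$p_t(x,y):=\int_{\mathbb R}e^{t\lambda}\,\mathrm{Ai}(x+\lambda)\,\mathrm{Ai}(y+\lambda)\,d\lambda=g_t(x-y)\,e^{-t(x+y)/2+t^3/12}. \tag{4}$$

For completeness, here is the verification. Airy's integral, taken along the line $\zeta=\xi+\mathrm it/2$, says that $\lambda\mapsto e^{t\lambda/2}\mathrm{Ai}(x+\lambda)$ has Fourier transform $\xi\mapsto e^{\mathrm i\zeta^3/3+\mathrm i\zeta x}$. By Plancherel's theorem, the integral in (4) equals

$$e^{-t(x+y)/2+t^3/12}\,\frac1{2\pi}\int_{\mathbb R}e^{-t\xi^2+\mathrm i\xi(x-y)}\,d\xi,$$

which is the right side of (4).

## 3. Proof of the theorem

Move the origin to $a_M$, so that the wall is at $-a_M$. Set

$$\psi_k(x)=\varphi_k(x+a_M),\qquad \lambda_k=a_M-\omega_k,\qquad p^M_t(x,y)=\sum_{k\ge1}e^{t\lambda_k}\psi_k(x)\psi_k(y).$$

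Both $\psi_k$ and $\lambda_k$ depend on $M$, and $\psi_k''-x\psi_k=\lambda_k\psi_k$ on $(-a_M,\infty)$. Take $M$ large enough for (3) to hold. Then

$$\lambda_k\ge0\iff k\le M. \tag{5}$$

**Step 1: remove the wall.** By (A),

$$p^M_t(x,y)=g_t(x-y)\,\mathbb E^t_{x,y}\Big[e^{-\int_0^tB_s\,ds};\ \min B>-a_M\Big].$$

As $M\to\infty$, the event $\{\min B>-a_M\}$ increases to the whole space. The area $\int_0^tB_s\,ds$ is Gaussian with mean $t(x+y)/2$ and variance $t^3/6$. So the unrestricted expectation is $e^{-t(x+y)/2+t^3/12}$. By monotone convergence and (4),

$$\boxed{\,p^M_t(x,y)\uparrow p_t(x,y)\quad\text{for all }t>0\text{ and }x,y\in\mathbb R.\,} \tag{6}$$

**Step 2: the determinant.** By (1) and the Markov property, the configurations $\mathbf x^i=(\mathcal X_l(2\tau_i)-a_M)_{l\le M}$ have joint density proportional to

$$\det[\psi_k(x^1_l)]\ \prod_{i=1}^{m-1}\det\big[p^M_{\tau_{i+1}-\tau_i}(x^i_k,x^{i+1}_l)\big]\ \det[\psi_k(x^m_l)]. \tag{7}$$

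Apply (B) with $T_{ij}=p^M_{\tau_j-\tau_i}$, $u^j_k=e^{\tau_j\lambda_k}\psi_k$ and $v^i_k=e^{-\tau_i\lambda_k}\psi_k$. The algebraic conditions hold because the $\psi_k$ are orthonormal. The integrability conditions hold because, by (6) and (4), both $\sup_yp^M_t(x,y)$ and $\psi_k(x)^2\le e^{-\lambda_k}p_1^M(x,x)$ decay exponentially as $x\to\infty$, and both vanish for $x\le-a_M$.

Using (5), we obtain

$$\mathbb P\big(\mathcal X_M(2\tau_i)\le a_M+S_i\text{ for all }i\big)=\det(I-K_M)_E,$$

where

$$K_M(i,x;j,y)=\sum_{k\ge1}f_{ij}(\lambda_k)\,\psi_k(x)\psi_k(y).$$

**Step 3: domination.** Fix $\theta>0$ with $\theta\le\tau_{i+1}-\tau_i$ for all $i<m$. Then

$$|f_{ij}(\lambda)|\le e^{\theta\lambda}\qquad\text{for all }i,j,\lambda. \tag{8}$$

Indeed, $f_{ij}(\lambda)\neq0$ only if $\lambda\ge0$ and $\tau_j-\tau_i\le0$, or if $\lambda<0$ and $\tau_j-\tau_i\ge\theta$. By (8), Cauchy–Schwarz and (6),

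$$|K_M(i,x;j,y)|^2\le p^M_\theta(x,x)\,p^M_\theta(y,y)\le p_\theta(x,x)\,p_\theta(y,y). \tag{9}$$

**Step 4: pointwise convergence.** Fix $i,j,x,y$. Consider the finite positive measures

$$\mu^\pm_M=\sum_{k\ge1}e^{\theta\lambda_k}\big(\psi_k(x)\pm\psi_k(y)\big)^2\,\delta_{\lambda_k},\qquad \mu^\pm(d\lambda)=e^{\theta\lambda}\big(\mathrm{Ai}(x+\lambda)\pm\mathrm{Ai}(y+\lambda)\big)^2\,d\lambda .$$

For every $s>-\theta$, (6) gives

$$\int e^{s\lambda}\,d\mu^\pm_M=p^M_{\theta+s}(x,x)\pm2p^M_{\theta+s}(x,y)+p^M_{\theta+s}(y,y)\ \longrightarrow\ \int e^{s\lambda}\,d\mu^\pm<\infty.$$

The function $F(\lambda)=e^{-\theta\lambda}f_{ij}(\lambda)$ is bounded, by (8). It is continuous except at $0$, and $\mu^\pm$ has no atoms. So by (C),

$$4K_M(i,x;j,y)=\int F\,d\mu^+_M-\int F\,d\mu^-_M\ \longrightarrow\ \int F\,d\mu^+-\int F\,d\mu^-=4K_{\rm Ai}(i,x;j,y).$$

**Step 5: conclusion.** By (9) and Hadamard's inequality, for points $z_r=(i_r,x_r)$,

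$$\big|\det[K_M(z_r;z_s)]_{r,s=1}^n\big|\le n^{n/2}\prod_{r=1}^np_\theta(x_r,x_r).$$

By (4), $p_\theta(x,x)$ is a constant multiple of $e^{-\theta x}$, so its integral $A$ over $E$ is finite. Since $\sum_nn^{n/2}A^n/n!<\infty$, dominated convergence applies to the series (2). With Step 4, this gives

$$\det(I-K_M)_E\to\det(I-K_{\rm Ai})_E.$$

By Step 2, this is the theorem. $\qquad\blacksquare$

## 4. A by-product: other potentials

This section is not needed for the theorem. Once (5) was known, the proof never used that the $\psi_k$ are Airy functions. It therefore gives the following.

**Proposition.** *Let $D_M=(-b_M,\infty)$, where $0<b_M\le\infty$ and $b_M\to\infty$. Let $V_M$ be smooth on $\overline{D_M}$. Assume that:*

1. *$V_M(x)\ge\max(x,\,-x-C_M)$ on $D_M$, for some constants $C_M$;*
2. *$V_M(x)\to x$ locally uniformly;*
3. *the Dirichlet operator $\frac{d^2}{dx^2}-V_M$ on $D_M$ has exactly $M$ nonnegative eigenvalues.*

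*Define $\lambda_1>\lambda_2>\cdots$, $\psi_k$ and $p^M_t$ from this operator. Let $\mathbf x^1,\dots,\mathbf x^m$ have joint density proportional to (7). Then $(\max_lx^i_l)_{i\le m}$ converges in distribution to $(\mathcal A_2(\tau_i))_{i\le m}$.*

*Proof.* Assumption 3 is (5). The Feynman–Kac weight in (A) is at most $e^{-\int_0^tB_s\,ds}$ by assumption 1, and converges to it on every path by assumption 2. Hence $p^M_t\le p_t$, and $p^M_t\to p_t$ pointwise by dominated convergence. These are the only parts of (6) used in Steps 3–5.

It remains to check the integrability conditions in Step 2. Inserting each of the two lower bounds of assumption 1 into (A) gives

$$p^M_t(x,y)\le C\,g_t(x-y)\,e^{-t|x+y|/2}\le C'e^{-t|x|},$$

with constants depending on $M$ and $t$. The second inequality uses $2|x|\le|x+y|+|x-y|$. Finally, $\psi_k(x)^2\le e^{-\lambda_k}p^M_1(x,x)$ also decays exponentially. $\qquad\blacksquare$

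For example, take $D_M=\mathbb R$ and $V_M(x)=x+x^2/(4M^{2/3})$. In the variable $y=2\sqrt M+M^{-1/6}x$, the operator becomes

$$M^{-1/3}\Big(\frac{d^2}{dy^2}-\frac{y^2}4+M\Big).$$

This is a harmonic oscillator with eigenvalues $M^{-1/3}(M-k+\frac12)$, $k\ge1$, and exactly $M$ of them are nonnegative. In this case (7) is the multi-time density of stationary GUE Dyson Brownian motion in edge coordinates. So the same argument recovers the classical convergence of its largest eigenvalue to the Airy₂ process, without any asymptotics of Hermite polynomials.
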